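\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\inte}{int}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\bz}{\bar z}

\begin{document}

\title[A direct proof of the $p$-harmonic Rad\'o--Kneser--Choquet theorem]{A direct proof of the Rad\'o--Kneser--Choquet theorem for $p$-harmonic mappings between Riemannian surfaces}
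\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract.} Adamowicz, J\"a\"askel\"ainen and Koski extended the Rad\'o--Kneser--Choquet theorem to $p$-harmonic mappings from a Riemannian disc to a small convex domain in a surface, for $p\ge2$ and under sign conditions on both curvatures. We give a short proof that uses neither approximation nor a homotopy.

Kneser's level set argument shows that the Jacobian can vanish only if the whole differential vanishes somewhere. One integration by parts then bounds $\log|Du|$ in $W^{1,2}$, which excludes such points. The proof needs no curvature conditions and covers all $1<p<\infty$.}

\tableofcontents

\section{Introduction}

\noindent
The Rad\'o--Kneser--Choquet theorem is the basic example of a boundary condition that forces a solution of an elliptic system to be injective: \emph{the harmonic extension of a homeomorphism from the unit circle to a convex curve is a diffeomorphism of the open disc}; see Kneser \cite{Kn} and Duren \cite[Chapter 3]{Du}. Versions for harmonic maps between surfaces are due to Schoen--Yau \cite{SY} and Jost \cite{Jo1}. In the plane, Alessandrini--Nesi \cite{AN1} treated linear equations in divergence form, and Alessandrini--Sigalotti \cite{AS} treated pairs of scalar $p$-Laplace equations.

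The coupled $p$-harmonic system is harder, because it degenerates on the set where $Du=0$, about which little is known in advance. The planar case was settled by Iwaniec--Koski--Onninen \cite{IKO}, see also Iwaniec--Onninen \cite{IO}, and the case of surfaces by Adamowicz--J\"a\"askel\"ainen--Koski \cite{AJK}. The proof in \cite{AJK} regularizes the energy, deforms each regularized minimizer to a conformal map, and carries a minimum principle for a weighted Jacobian through the deformation and through the limit. This requires existence, uniqueness, uniform boundary regularity and convergence for the auxiliary problems. Our purpose is to prove the theorem of \cite{AJK} by working with the given map alone.

We keep the setting of \cite{AJK}. The surface $M$ is a closed disc with $C^2$-boundary. A global conformal coordinate $z$ identifies it with a closed Jordan domain in $\C$ carrying a smooth metric $\sigma|dz|^2$. The target $(N',g)$ is a compact Riemannian surface without boundary. A \emph{$p$-harmonic mapping} is a minimizer of
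\begin{equation}\label{energy}
\int_M|Du|^p\,dV_M
\end{equation}
among the maps in $W^{1,p}(M,N')$ with given boundary values. We make two assumptions.
\begin{enumerate}
\item[(C)] $N\subset N'$ is a compact, geodesically convex region with $C^{1,\alpha}$-boundary.
\item[(S)] $N$ lies in a geodesic ball $B(P_0,r)$, where $r=r_{N'}>0$ is a small radius depending only on $N'$, fixed in Section~\ref{sec-geom}.
\end{enumerate}

\begin{theorem}\label{main}
Let $1<p<\infty$ and assume {\rm (C)} and {\rm (S)}. Let $\phi_0:\partial M\to\partial N$ be a $C^{1,\alpha}$-homeomorphism whose tangential derivative does not vanish, and let $u\in C^{1,\alpha}(M,N')$ be a $p$-harmonic mapping with boundary values $\phi_0$. Then the Jacobian of $u$ vanishes nowhere on $M$, the map $u$ is a $C^{1,\alpha}$-diffeomorphism of $M$ onto $N$, and $u$ is $C^\infty$-smooth in the interior of $M$.
\end{theorem}

This contains \cite[Theorem 1.1]{AJK}, where it is also assumed that $p\ge2$, that $M$ has nonpositive curvature and that $N$ has nonnegative curvature, and where the small radius may depend on $p$. The degeneracy of the system is handled by the following result, in which $J$ denotes the Jacobian of $u$.

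\begin{theorem}\label{nocrit}
Let $1<p<\infty$, and let $u\in C^{1,\alpha}(M,N')$ be a weak solution of the Euler--Lagrange system of \eqref{energy} with values in one conformal chart. Suppose that $Du\ne0$ on $\partial M$, and let $U$ be the component of $\{z\in M: Du(z)\neq0\}$ that contains $\partial M$. If $J>0$ on $U$ and $u_z$ has winding number zero along $\partial M$, then $U=M$.
\end{theorem}

The harmonic map $z\mapsto z^2$ shows that the condition on the winding number is needed. For planar harmonic maps Theorem~\ref{nocrit} is the argument principle for the holomorphic function $u_z$; compare Alessandrini--Nesi \cite{AN2}.

The paper is arranged as follows. Sections~\ref{sec-geom} and~\ref{sec-EL} fix the notation and state the three classical facts about elliptic equations that we use. No result of \cite{AJK} or \cite{IKO} is needed.

Section~\ref{sec-log} proves Theorem~\ref{nocrit} and contains the new part of the argument. We write the Bochner formulas of Schoen--Yau \cite{SY} in a divergence form valid for every $p$, and test them with a truncated logarithm of $|Du|^p$ and of $|Du|^{p-2}J$. The second quantity was introduced for Jacobian estimates in \cite{IKO} and is also central in \cite{AJK}. Logarithmic test functions go back to Moser \cite{Mo}.

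Section~\ref{sec-kneser} verifies that $J>0$ on $U$ by adapting known ideas. The main one is Kneser's argument, with geodesics in place of straight lines. The use of the Hartman--Wintner theorem to study the Jacobian comes from Heinz \cite{He} and Jost \cite{Jo1,Jo2}. Confining a minimizer by a contraction and applying the boundary point lemma are steps that also appear in \cite{AJK}, and the division by an auxiliary function in \eqref{quotient} is a classical device, used for harmonic maps by J\"ager--Kaul \cite{JK}. Theorem~\ref{main} is deduced in Section~\ref{sec-proof}.

\section{Conformal coordinates and small geodesic balls}\label{sec-geom}

\noindent
The operators $\nabla$ and $\Div$ are Euclidean in $z=x+iy$, and integrals over planar sets are taken with respect to $dx\,dy$ unless another measure is shown. We identify vectors with complex numbers, so that $\nabla\varphi=2\varphi_{\bz}$ for real $\varphi$. The flux form of a vector field $V=V_1+iV_2$ is the real $1$-form
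\begin{equation}\label{flux}
*V=V_1\,dy-V_2\,dx=\tfrac i2\,(V\,d\bz-\overline V\,dz),\qquad d(*V)=\Div V\,dx\wedge dy.
\end{equation}

In a conformal chart $\zeta$ of $N'$ we write $g=\rho|d\zeta|^2$. For a map $u$ into this chart,
\[
|Du|^2=\frac{\rho(u)}{\sigma}\big(|u_z|^2+|u_{\bz}|^2\big),\qquad J=\frac{\rho(u)}{\sigma}\big(|u_z|^2-|u_{\bz}|^2\big).
\]
The connection forms $\theta=\Im\big((\log\sigma)_z\,dz\big)$ and $\omega=\Im\big((\log\rho)_\zeta\,d\zeta\big)$ satisfy
\begin{equation}\label{curv}
d\theta=-\sigma K\,dx\wedge dy,\qquad u^*(d\omega)=-\sigma K'J\,dx\wedge dy,
\end{equation}
where $K$ is the Gauss curvature of $M$ and $K'$ is that of $N'$, evaluated along $u$.

We fix $r=r_{N'}$ so small that the following hold for every $P_0\in N'$, with $B=B(P_0,2r)$ and $q=\dist(P_0,\cdot)^2$. A \emph{chord} is a maximal geodesic of $B$.
\begin{enumerate}
\item[(G1)] The ball $B(P_0,4r)$ lies in a conformal chart. It has geodesic polar coordinates, in which $g=dt^2+G(t,\tau)^2d\tau^2$ with $G$ strictly increasing in $t$.
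\item[(G2)] Any two points of $B$ are joined by exactly one geodesic in $B$, and this geodesic is minimizing. Moreover, $\Hess q\ge g$ on $B$.
\item[(G3)] Every chord $\Gamma$ is the zero set of a smooth function $f:B\to\R$ with $|df|=1$ and $\Hess f=fQ$, where $Q$ is a smooth symmetric tensor and $-g\le 9r^2Q\le g$.
\end{enumerate}
Properties (G1) and (G2) are standard for small $r$. For (G3), let $f$ be the signed distance to a prolongation of $\Gamma$. Since $N'$ is compact, the Fermi coordinates $(\tau,f)$ exist on a box of uniform size. In them $g=df^2+\tilde G^2d\tau^2$ and $\Hess f=\tilde G\tilde G_f\,d\tau^2$, with $\tilde G_f=0$ for $f=0$. Hence $\Hess f=fQ$, with a bound for $Q$ that depends only on $N'$, and (G3) holds for small $r$. We call $f$, or equally $-f$, a \emph{defining function} of $\Gamma$.

In the chart, $N$ is the closed domain bounded by the Jordan curve $\partial N$. A chord is an embedded arc, so no defining function vanishes identically on $\partial N$. Convexity enters only through the next lemma.

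\begin{lem}\label{convex}
Let $\Gamma$ be a chord with defining function $f$.
\begin{enumerate}
\item[(i)] If $\Gamma$ is tangent to $\partial N$ at $P$ and $\grad f(P)$ is the outer normal of $N$, then $f\le0$ on $N$.
\item[(ii)] If $f$ takes both signs on $\partial N$, then $\partial N\cap\{f>0\}$ and $\partial N\cap\{f<0\}$ are connected.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The geodesic from $P$ to another point of $N$ lies in $N$, so the initial derivative of $f$ along it is nonpositive. If this derivative is zero, the geodesic lies in $\Gamma$. If it is negative, the geodesic cannot meet $\Gamma$ again, by (G2).

(ii) By (i), $\Gamma$ is nowhere tangent to $\partial N$. Every point of $\Gamma\cap\partial N$ is therefore an endpoint of the segment $\Gamma\cap N$. Thus $\partial N\setminus\Gamma$ consists of at most two arcs.
\end{proof}

\section{The Euler--Lagrange system and the linear theory}\label{sec-EL}

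\noindent
Let $u\in C^{1,\alpha}(M,N')$ and put $\lambda=|Du|^{p-2}$. When $p<2$, a product of $\lambda$ with first derivatives of $u$ is understood to be zero where $Du=0$, which makes it continuous. The map $u$ is a \emph{weak solution} if the first variation of \eqref{energy} vanishes, that is,
\begin{equation}\label{weak}
\int_M\lambda\,\big(g(u_x,\nabla^u_xW)+g(u_y,\nabla^u_yW)\big)=0
\end{equation}
for all $C^1$ vector fields $W$ along $u$ with compact support in $\inte M$. Here $\nabla^u$ is the covariant derivative along $u$. Minimizers are weak solutions. In a conformal chart the system reads
\begin{equation}\label{EL}
(\lambda u_z)_{\bz}+(\lambda u_{\bz})_z+2\lambda\,(\log\rho)_\zeta\,u_zu_{\bz}=0 .
\end{equation}
For a symmetric tensor $S$ on $N'$ write $S[u]=S(u_x,u_x)+S(u_y,u_y)$. Let $\Phi$ be smooth near $u(M)$. Taking $W=\psi\,(\grad\Phi)\circ u$ in \eqref{weak}, with a scalar test function $\psi$, gives
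\begin{equation}\label{chain}
\Div\big(\lambda\nabla(\Phi\circ u)\big)=\lambda\,(\Hess\Phi)[u]
\end{equation}
in the sense of distributions.

We use three classical facts.
\begin{enumerate}
\item[(L1)] \emph{Smoothness.} A weak solution of class $C^{1,\alpha}$ is smooth near each interior point at which $Du\neq0$. Indeed, there the integrand of \eqref{energy} is smooth, with positive definite Hessian in the gradient variable, so difference quotients and the Schauder estimates for linear systems apply \cite[Chapter 5]{GM}.

\item[(L2)] \emph{The Hartman--Wintner theorem} \cite{HW}. Let $w\not\equiv0$ be a smooth real solution of $\Delta w+V\cdot\nabla w+hw=0$, with smooth $V$ and $h$, in a connected open subset of $\C$. If $w(z_0)=0$, then
\[
w(z)=\Re\big(\beta(z-z_0)^n\big)+o(|z-z_0|^n)
\]
for some integer $n\ge1$ and some $\beta\in\C\setminus\{0\}$.

\item[(L3)] \emph{The boundary point lemma} (Finn--Gilbarg \cite[Lemma 7]{FG}; in this form, \cite[Theorem 2.1]{ApN}). Let $\Omega\subset\C$ be a bounded domain with $C^2$-boundary, and let $\mu$ be positive and H\"older continuous on $\overline\Omega$. Suppose that a nonconstant $v\in C^1(\overline\Omega)$ satisfies $\Div(\mu\nabla v)\ge0$ weakly and attains its maximum at $z_0\in\partial\Omega$. Then the outer normal derivative $\partial_nv(z_0)$ is positive.
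\end{enumerate}

Suppose that $Du\ne0$ on $\partial M$. Then $U$ denotes the relatively open subset of $M$ defined in Theorem~\ref{nocrit}. The set $U^\circ=U\setminus\partial M$ is open and connected, and a weak solution is smooth on it by (L1). We also fix a smoothly bounded Jordan domain $M_0$ with
\[
\overline{M_0}\subset\inte M,\qquad M\setminus M_0\subset U .
\]

\section{A logarithmic estimate, the proof of Theorem \ref{nocrit}}\label{sec-log}

\noindent
In this section $u$ is as in Theorem~\ref{nocrit}. On $U$ we set
\[
a=\sqrt{\lambda\rho/\sigma}\;u_z,\qquad b=\sqrt{\lambda\rho/\sigma}\;u_{\bz},\qquad
E=|a|^2+|b|^2=|Du|^p,\qquad T=|a|^2-|b|^2=\lambda J .
\]
Then $0<T\le E$ and $a\neq0$. Also $\lambda=E^k$, where $k=1-2/p$ satisfies $|k|<1$. Put
\[
c=\frac TE,\qquad s=\sqrt{1-c^2}=\frac{2|ab|}E,\qquad A\xi=\xi+k\,\frac{2\bar ab}{E}\,\bar\xi\quad(\xi\in\C).
\]
The real-linear map $A$ is symmetric with eigenvalues $1\pm ks$, so it is positive definite.

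\subsection{Two divergence identities}

Consider the vector fields
\[
X=\frac{A\nabla E+\nabla T}{E+T}\quad\text{on }U^\circ,\qquad\qquad Y=\frac{A\nabla E-\nabla T}{E-T}\quad\text{on }U^\circ\cap\{b\ne0\}.
\]

\begin{lem}\label{bochner}
We have $*X=2(d\arg a+u^*\omega-\theta)$ and $*Y=-2(d\arg b+u^*\omega+\theta)$. Consequently,
\[
\Div X=2\sigma(K-K'J),\qquad \Div Y=2\sigma(K+K'J).
\]
\end{lem}

For $p=2$ the fields are $\nabla\log|a|^2$ and $\nabla\log|b|^2$, and these are the formulas of \cite{SY}.

\begin{proof}
Let $\vartheta_a=d\arg a+u^*\omega-\theta$ and $\vartheta_b=d\arg b+u^*\omega+\theta$. Since $d\log\sqrt\rho+i\omega=(\log\rho)_\zeta\,d\zeta$ and $d\log\sqrt\sigma+i\theta=(\log\sigma)_z\,dz$, we have
\begin{align*}
d\log|a|+i\vartheta_a&=\frac{du_z}{u_z}+\frac{d\lambda}{2\lambda}+(\log\rho)_\zeta\,du-(\log\sigma)_z\,dz,\\
d\log|b|+i\vartheta_b&=\frac{du_{\bz}}{u_{\bz}}+\frac{d\lambda}{2\lambda}+(\log\rho)_\zeta\,du-(\log\sigma)_{\bz}\,d\bz .
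\end{align*}
By \eqref{EL}, the coefficient of $d\bz$ in the first line is $-\frac{\lambda_z}{2\lambda}\frac ba$, and the coefficient of $dz$ in the second is $-\frac{\lambda_{\bz}}{2\lambda}\frac ab$. We conjugate the second relation and use $2\lambda_z/\lambda=k\overline{\nabla E}/E$. The coefficients of $d\bz$ in the real forms $\vartheta_a$ and $\vartheta_b$ are then given by
\[
-4i(\vartheta_a)_{\bz}=\frac{\nabla|a|^2+k\bar ab\,\overline{\nabla E}/E}{|a|^2}=X,\qquad
4i(\vartheta_b)_{\bz}=\frac{\nabla|b|^2+k\bar ab\,\overline{\nabla E}/E}{|b|^2}=Y,
\]
because $2|a|^2=E+T$ and $2|b|^2=E-T$. By \eqref{flux} this says that $*X=2\vartheta_a$ and $*Y=-2\vartheta_b$. Now apply $d$ and use \eqref{curv}.
\end{proof}

\subsection{The test field}

For $\ep>0$ define
\[
L(t)=\begin{cases}t/\ep,&0\le t\le\ep,\\ 1+\log(t/\ep),&t\ge\ep,\end{cases}
\qquad\qquad
F=\frac{L(E)+L(T)}2\,X+\frac{L(E)-L(T)}2\,Y .
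\]
The derivative $L'(t)=1/\max(t,\ep)$ is Lipschitz, hence so is the divided difference of $L$. Thus $F$ extends to a locally Lipschitz field on $U^\circ$. Its second summand vanishes where $b=0$, since $A=I$ and $\nabla E=\nabla T$ there. The reason for making $L$ linear near $0$ is that
\begin{equation}\label{small}
F=\ep^{-1}A\nabla E\qquad\text{where }E\le\ep .
\end{equation}

\begin{lem}\label{pointwise}
With $\gamma=(1-|k|)/2>0$, we have almost everywhere in $U^\circ$
\[
\Div F\ge\gamma\,\frac{L'(E)}{E}\,|\nabla E|^2+2\sigma\big(L(E)K-L(T)K'J\big).
\]
\end{lem}

\begin{proof}
Let $R=\Div F-2\sigma\big(L(E)K-L(T)K'J\big)$. On $\{b=0\}$ we have $X=\nabla E/E$, and the second summand of $F$ has zero divergence almost everywhere on this set, being Lipschitz and equal to zero there. So Lemma~\ref{bochner} gives $R=L'(E)|\nabla E|^2/E$ almost everywhere on $\{b=0\}$.

Where $b\ne0$, Lemma~\ref{bochner} gives
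\[
R=L'(E)\,\nabla E\cdot\frac{E\,A\nabla E-T\,\nabla T}{E^2-T^2}+L'(T)\,\nabla T\cdot\frac{E\,\nabla T-T\,A\nabla E}{E^2-T^2}.
\]
Put $\nu=L'(E)/L'(T)$ and note that $c\le\nu\le1$. In an orthonormal eigenbasis of $A$, the quantity $R$ splits into two terms. Let $m=1\pm ks$ be an eigenvalue, and let $\xi$ and $\eta$ be the corresponding components of $\nabla E$ and $\nabla T$. Minimizing over $\eta$, we find that the term belonging to $m$ is
\begin{equation}\label{form}
\frac{L'(T)}{Es^2}\big(\nu m\,\xi^2-c(\nu+m)\,\xi\eta+\eta^2\big)\ \ge\ \frac{L'(T)}{4Es^2}\big(4\nu m-c^2(\nu+m)^2\big)\,\xi^2 .
\end{equation}
Since $c^2=1-s^2$,
\[
4\nu m-c^2(\nu+m)^2=\big((1+s)\nu-(1-s)m\big)\big((1+s)m-(1-s)\nu\big).
\]
The first factor is at least $(1+s)\nu-c^2\ge s\nu$, because $m\le1+s$ and $c^2\le\nu$. The second is at least $(1+s)(1-|k|s)-(1-s)\ge2(1-|k|)s$. Hence \eqref{form} is at least $\gamma L'(E)\xi^2/E$, and we add the two terms.
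\end{proof}

\subsection{Integration by parts}

\begin{proof}[Proof of Theorem~\ref{nocrit}]
We extend $E$ by zero to $M\setminus U$. The extension is continuous, since $Du=0$ on the relative boundary of $U$ in $M$. Let $\delta=\min_{\partial M_0}T$ and $0<\ep<\min(\delta,1)$. Constants $C$ do not depend on $\ep$. The function
\[
\ell_\ep=\log^+\frac{\delta}{\max(E,\ep)}
\]
is Lipschitz on $\overline{M_0}$ and vanishes on $\partial M_0$. We claim that
\begin{equation}\label{logbound}
\|\nabla\ell_\ep\|_{L^2(M_0)}\le C .
\end{equation}

Choose a smooth nondecreasing $\chi:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[\ep,\infty)$. The field $\chi(E)F$, extended by zero outside $U$, is Lipschitz on $\overline{M_0}$. By \eqref{small} and the positivity of $A$, we have $\nabla\chi(E)\cdot F\ge0$. Write $\kappa=2\sigma(K-K'J)$, a continuous function on $\overline{M_0}$. The divergence theorem and Lemma~\ref{pointwise} yield
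\begin{equation}\label{parts}
\int_{\partial M_0}*F\ \ge\ \gamma\int_{M_0}|\nabla\ell_\ep|^2+\int_{M_0}\chi(E)L(E)\,\kappa+\int_{M_0\cap U}2\sigma K'\chi(E)\,J\big(L(E)-L(T)\big).
\end{equation}
The last integral is bounded independently of $\ep$, because on $U$
\[
0\le J\big(L(E)-L(T)\big)\le J\log(E/T)\le JE/T=|Du|^2 .
\]

Let $\Lambda=1+\log(1/\ep)$. On $\partial M_0$ we have $L(E)=\Lambda+\log E$ and $L(T)=\Lambda+\log T$, so $F-\Lambda X$ does not depend on $\ep$ there. Since $a\ne0$ on $M\setminus M_0$, the hypothesis on the winding number gives $\int_{\partial M_0}d\arg a=0$. By Lemma~\ref{bochner}, \eqref{curv} and the Stokes formula, which holds for the pullback of a smooth form by a $C^1$ map,
\[
\int_{\partial M_0}*X=2\int_{\partial M_0}(u^*\omega-\theta)=\int_{M_0}\kappa .
\]
Therefore \eqref{parts} implies
\[
\gamma\int_{M_0}|\nabla\ell_\ep|^2\le C+\int_{M_0}\big(\Lambda-\chi(E)L(E)\big)\,\kappa .
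\]
The factor $\Lambda-\chi(E)L(E)$ equals $-\log E$ where $E\ge\ep$, and it lies in $[0,\Lambda]$ elsewhere. In both cases its modulus is at most $C+\ell_\ep$. By the Poincar\'e inequality,
\[
\gamma\,\|\nabla\ell_\ep\|_{L^2(M_0)}^2\le C+C\int_{M_0}\ell_\ep\le C+C\,\|\nabla\ell_\ep\|_{L^2(M_0)},
\]
which proves \eqref{logbound}.

Suppose now that $U\ne M$. Then $Du(z_0)=0$ for some $z_0\in M_0$, and so $E(z)\le C_1|z-z_0|^{\alpha p}$. For small $\ep$ it follows that $\ell_\ep=\log(\delta/\ep)$ on the circle about $z_0$ of radius $\varrho=(\ep/C_1)^{1/(\alpha p)}$. Extend $\ell_\ep$ by zero outside $M_0$ and put $\varrho_0=\diam M_0$. Integration along the rays from $z_0$ and the Cauchy--Schwarz inequality give
\[
\log\frac\delta\ep\le\frac1{2\pi}\int_{\varrho<|z-z_0|<\varrho_0}\frac{|\nabla\ell_\ep|}{|z-z_0|}
\le\|\nabla\ell_\ep\|_{L^2(M_0)}\Big(\frac1{2\pi}\log\frac{\varrho_0}\varrho\Big)^{1/2}.
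\]
By \eqref{logbound} the right-hand side is $O\big(\sqrt{\log(1/\ep)}\big)$ as $\ep\to0$, which is a contradiction.
\end{proof}

\section{Geodesic chords and the sign of the Jacobian}\label{sec-kneser}

\noindent
From now on $u$ is as in Theorem~\ref{main}. The assumption on $\phi_0$ gives $Du\ne0$ on $\partial M$, so $U$ and $M_0$ are defined. We orient the chart in (G1) so that $\phi_0$ preserves orientation.

\begin{lem}\label{ball}
We have $u(M)\subset\overline{B(P_0,r)}\subset B$.
\end{lem}

\begin{proof}
Define $\Psi:N'\to N'$ in polar coordinates by
\[
\Psi(t,\tau)=\big(\min\{t,\tfrac12(3r-t)\},\,\tau\big)\qquad\text{for }t<3r,
\]
and by $\Psi=P_0$ outside $B(P_0,3r)$. This map is the identity on $\overline{B(P_0,r)}$. By (G1) it is $1$-Lipschitz, and its local Lipschitz constant is less than $1$ at every point outside $\overline{B(P_0,r)}$. The competitor $\Psi\circ u$ has boundary values $\phi_0$, so minimality forces $Du=0$ on the open set where $\dist(P_0,u)>r$. On a component of this set $u$ would be constant, although $\dist(P_0,u)=r$ on its boundary. Hence the set is empty.
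\end{proof}

Let $f$ be a defining function of a chord, and put $w=f\circ u$. By \eqref{chain} and (G3),
\begin{equation}\label{linear}
\Div(\lambda\nabla w)=\lambda\,Q[u]\,w .
\end{equation}
To control the sign of the zero-order term, we divide $w$ by
\[
H_\pm=5r^2\pm q\circ u,\qquad r^2<H_\pm<9r^2 .
\]
The quotients $v_\pm=w/H_\pm$ satisfy $H_\pm^2\nabla v_\pm=H_\pm\nabla w-w\nabla H_\pm$. Hence \eqref{chain}, (G2) and (G3) give, in the sense of distributions,
\begin{equation}\label{quotient}
\Div\big(\lambda H_\pm^2\nabla v_\pm\big)=\mp\, m_\pm w,\qquad m_\pm=\lambda\big((\Hess q)[u]\mp H_\pm Q[u]\big)\ge0 .
\end{equation}
The fields under the divergence and the functions $m_\pm$ are continuous on $M$.

\begin{prop}[Maximum principle]\label{max}
Every component of $\{z\in M:w>0\}$ and of $\{z\in M:w<0\}$ meets $\partial M$.
\end{prop}

\begin{proof}
Suppose that a component $\Omega$ does not. Then $v_-=0$ on $\partial\Omega$, and we may test \eqref{quotient} with the Lipschitz function equal to $v_-$ in $\Omega$ and to zero elsewhere. This gives
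\[
\int_\Omega\lambda H_-^2|\nabla v_-|^2=-\int_\Omega m_-\,w\,v_-\le0 .
\]
So $\nabla v_-=0$ at the points of $\Omega$ where $Du\ne0$. At the remaining points $\nabla v_-=0$ by the chain rule. Hence $v_-$ is constant in $\Omega$, and the constant is $0$, which is a contradiction.
\end{proof}

\begin{prop}\label{bdry}
We have $J>0$ on $\partial M$.
\end{prop}

\begin{proof}
Let $z_0\in\partial M$, and take $f$ as in Lemma~\ref{convex}(i) with $P=u(z_0)$. Then $w\le0$ on $\partial M$, and hence on $M$ by Proposition~\ref{max}. By \eqref{quotient}, $\Div(\lambda H_+^2\nabla v_+)\ge0$. The coefficient $\lambda H_+^2$ is positive and H\"older continuous on the closed annulus $M\setminus M_0$. The function $v_+$ attains its maximum $0$ at $z_0$, and it does not vanish identically on $\partial M$. By (L3),
\[
df\big(\partial_nu(z_0)\big)=\partial_nw(z_0)=H_+(z_0)\,\partial_nv_+(z_0)>0 .
\]
Thus $Du(z_0)$ sends the outer normal of $M$ to a vector pointing strictly out of $N$. It sends the positive tangent of $\partial M$ to a nonzero positive tangent of $\partial N$. Therefore $J(z_0)>0$.
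\end{proof}

\begin{prop}[Kneser's argument]\label{kneser}
We have $J>0$ on $U$.
\end{prop}

\begin{proof}
Since $U$ is connected, by Proposition~\ref{bdry} it suffices to show that $J$ has no zero in $U^\circ$. Suppose that $J(z_0)=0$ with $z_0\in U^\circ$. Take a chord through $u(z_0)$ whose tangent line contains the image of $Du(z_0)$. Then $w(z_0)=0$ and $\nabla w(z_0)=0$.

On $U^\circ$ the equation \eqref{linear} has smooth coefficients and $\lambda>0$. Also $w\not\equiv0$ there, since $w\not\equiv0$ on $\partial M$. So the expansion in (L2) holds with $n\ge2$. Consequently there are four short segments $I_1,I_2,I_3,I_4$ issuing from $z_0$, in cyclic order, such that away from $z_0$ we have $w>0$ on $I_1\cup I_3$ and $w<0$ on $I_2\cup I_4$.

By Proposition~\ref{max}, $w$ takes both signs on $\partial M$. Lemma~\ref{convex}(ii) and the injectivity of $\phi_0$ show that $\partial M\cap\{w>0\}$ and $\partial M\cap\{w<0\}$ are connected. By Proposition~\ref{max} again, $\{w>0\}$ and $\{w<0\}$ are connected, relatively open subsets of $M$.

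Join $I_1$ to $I_3$ by a simple arc in $\{w>0\}$ that meets $I_1\cup I_3$ only at its endpoints. Together with initial parts of $I_1$ and $I_3$, this arc forms a Jordan curve in $\{w>0\}\cup\{z_0\}$. The curve separates $I_2\setminus\{z_0\}$ from $I_4\setminus\{z_0\}$, which contradicts the connectedness of $\{w<0\}$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec-proof}

\begin{proof}
By Lemma~\ref{ball}, $u$ takes values in one conformal chart, and by Proposition~\ref{kneser} we have $J>0$ on $U$. Let $\tau$ be the positive unit tangent of $\partial M$. Along $\partial M$,
\[
\partial_\tau u=u_z\,\tau+u_{\bz}\,\bar\tau,\qquad |u_{\bz}|<|u_z| ,
\]
so $\partial_\tau u$ and $u_z\tau$ have the same winding number. Both $\tau$ and $\partial_\tau u$ are tangent fields of positively oriented regular $C^1$ Jordan curves, so each of them winds once. Hence $u_z$ has winding number zero along $\partial M$. Theorem~\ref{nocrit} now gives $U=M$. Thus $J>0$ on all of $M$, and $u$ is smooth in $\inte M$ by (L1).

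Since $J>0$, the number of preimages of a point not on $\partial N$ equals the winding number of $\phi_0$ about that point. It is $1$ for points of $\inte N$ and $0$ for points outside $N$. So $u(M)=N$, and $u(\inte M)\subset\inte N$ because $u$ is open in $\inte M$. As $\phi_0$ is a homeomorphism, $u:M\to N$ is a bijection. By the inverse function theorem it is a $C^{1,\alpha}$-diffeomorphism.
\end{proof}

\begin{rem}
Apart from the Euler--Lagrange system, minimality was used only in Lemma~\ref{ball}. The conclusion of Theorem~\ref{main} therefore holds for every weak solution in $C^{1,\alpha}(M,B)$ with boundary values $\phi_0$.
\end{rem}

\end{document}
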